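# Finite Elgot Monads and Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Complete Elgot monads* solve arbitrary, possibly infinite, systems of recursive equations, subject to four axioms that mention neither order nor limits. We show that for monads sending finite sets to finite sets these axioms nevertheless control limits. Our tool is a Ramsey-type induction principle for infinite trees of arbitrary branching: a solution of a system is the canonical one as soon as it is correct on the parts of the system that collapse to a single loop. It follows that if one-variable loops are solved by least fixed points, then all systems are. Our main theorem extends this to any alternation of least and greatest fixed points: a monad morphism into the monad of *parity games* that preserves one-variable loops preserves all iteration. This is an analogue for infinite trees of Wilke's uniqueness theorem for infinite words. It yields a characterization of the regular languages of infinite trees in which the only condition on iteration, beyond the Elgot axioms, concerns finitely many loops.

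## 1 Introduction

There are two established ways of giving meaning to a loop. One constructs it as a limit, typically a least fixed point or, in automata theory, a nesting of least and greatest fixed points. The other goes back to Elgot [8] and to Bloom and Ésik [2], and postulates an iteration operator obeying certain laws. For computational effects the second approach leads to Elgot monads [1] and, when infinite systems are admitted, to the *complete Elgot monads* studied by Goncharov, Milius and Rauch [10].

The passage from limits to laws is well understood. For instance, every ω-continuous monad is a complete Elgot monad [11]. We are concerned with the converse: to what extent do the laws force the limits?

For finite systems, the Bekić identity reduces everything to loops in one variable. No such reduction is available for infinite systems. In one special case, however, a classical theorem supplies it.

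**Example 1.** Let $(M,S)$ be a finite ω-semigroup, with $M$ a monoid. Then $TX=M\times X+S$ is a complete Elgot monad. The loop $x=m\cdot x$ has the solution $m^\omega$, and the system
$$x_0=m_0\cdot x_1,\qquad x_1=m_1\cdot x_2,\qquad x_2=m_2\cdot x_3,\qquad\dots$$
is solved by the infinite product. Wilke [14] showed that the loops determine all these products. Indeed, by Ramsey's theorem a tail of the system splits into blocks of equal value, and so collapses to a loop.

Once an equation can call several variables, words become trees and this argument is lost. Bojańczyk and Klin [5] constructed an algebra of infinite trees that is finite in every arity and yet recognises a non-regular language. Regular languages have therefore been characterized by algebras whose *infinite* products are required to be well behaved, for example definable in monadic second-order logic [3].

Blumensath [4] calls the passage from regular trees to arbitrary trees the *expansion problem*. He solves it in special cases, and identifies the lack of Ramsey theorems for trees with uncountably many branches as a central obstacle. Colcombet, Doumane and Kuperberg [7] proved that algebras finite in every arity recognise only regular languages when attention is restricted to regular trees. Their theorem does not constrain the values of other trees.

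The tree algebras in these works are not required to satisfy *uniformity*, the axiom of Elgot monads that allows variables with the same behaviour to be merged. We show that this axiom makes a Ramsey argument possible. The argument applies to every complete Elgot monad that sends finite sets to finite sets. We use it to prove that a parity condition which governs the one-variable loops of such a monad governs all of its systems. We do not settle whether *every* language recognised by such a monad is regular; see Section 6.

The paper is organized as follows. Section 2 fixes notation. In Section 3 we recall complete Elgot monads and develop a calculus for cutting and gluing their trees. Section 4 contains the induction principle (Theorem 7) and its application to least fixed points. In Section 5 we introduce the monad of parity games, state the main result (Theorem 12), and derive the characterization of regular languages (Corollary 15). Complete proofs are in the appendix.

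## 2 Preliminaries

We work in the category of sets, with the axiom of choice. A monad is given as a Kleisli triple $(T,\eta,(-)^\star)$. It is *locally finite* if $TY$ is finite whenever $Y$ is.

Let $(A,\alpha)$ be an Eilenberg–Moore algebra for $T$. For $p\in T(A+X)$ and $v:X\to A$ we write
$$p[v]=\alpha\bigl(T[\mathrm{id},v](p)\bigr)\in A .$$
We think of $p$ as a term with constants in $A$ and variables in $X$.

A *parity game* is played by Eve and Adam on an arena of any cardinality. In each round Eve moves and Adam answers, and the answer carries one of finitely many *priorities*. A player who cannot move loses. Eve wins an infinite play if the largest priority occurring infinitely often is even. We use two standard facts [9, 15].

* **(G1)** Eve wins from a position iff she has a move all of whose answers lead to positions that she wins. Her winning region does not change if play is stopped after any chosen answers and she is declared the winner exactly when she wins the position reached.
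* **(G2)** Suppose all priorities are at most $j$. For a set $z$ of positions, stop the game after the first answer of priority $j$, and let Eve win then iff the position reached is in $z$. Let $\Phi(z)$ be her winning region in this game. Her winning region in the original game is the greatest fixed point of $\Phi$ if $j$ is even, and the least fixed point if $j$ is odd.

In (G2) we speak of the *$j$-extremal* fixed point.

## 3 Complete Elgot Monads and Their Trees

We take the following definition from [10].

**Definition 2 (Complete Elgot monads).** A *complete Elgot monad* is a monad $T$ with an operator sending each $e:X\to T(Y+X)$ to a map $e^\dagger:X\to TY$, such that:

* *fixpoint:* $e^\dagger=[\eta,e^\dagger]^\star\, e$;
* *naturality:* $g^\star e^\dagger=([(T\mathsf{inl})\,g,\ \eta\,\mathsf{inr}]^\star\, e)^\dagger$ for $g:Y\to TZ$;
* *codiagonal:* $(T[\mathrm{id},\mathsf{inr}]\,g)^\dagger=(g^\dagger)^\dagger$ for $g:X\to T((Y+X)+X)$;
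* *uniformity:* $e\,h=T(\mathrm{id}+h)\,g$ implies $e^\dagger h=g^\dagger$, for $g:Z\to T(Y+Z)$ and $h:Z\to X$.

A map $h$ as in the last axiom is called a *morphism* from $g$ to $e$. We need one instance of the Bekić identity, which is derived from these axioms in [10]. Given $f:Y\to T(Z+Y)$ and $g:X\to T((Z+Y)+X)$, let $k:Y+X\to T(Z+(Y+X))$ consist of the equations of both. Then
$$k^\dagger\,\mathsf{inr}=[\eta,f^\dagger]^\star\, g^\dagger. \tag{1}$$

Fix a complete Elgot monad $T$ and a $T$-algebra $(A,\alpha)$. A *system* is a map $e:X\to T(A+X)$. A *solution* of $e$ is a map $\sigma:X\to A$ with $\sigma(x)=e(x)[\sigma]$ for all $x$. The *canonical solution* is
$$e^\ddagger=\alpha\, e^\dagger .$$
This is the operator that makes $A$ a complete Elgot algebra in [10]. A *loop* is a system with one variable, that is, an element $m\in T(A+1)$. Its canonical solution is an element $m^\ddagger\in A$.

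**Definition 3 (Trees and pieces).** A *tree over a set $Y$* is a rooted tree, of arbitrary branching, in which every node $u$ has a label $\ell_u\in T(Y+\mathrm{ch}(u))$. Here $\mathrm{ch}(u)$ is the set of children of $u$.

A *piece* with root $r$ is a set $F$ of descendants of $r$ that contains $r$ and contains, with each node, the path from $r$ to that node. Its set of *ports* $\partial F$ consists of the children of nodes of $F$ that lie outside $F$. For $u\in F$, the piece $F_u$ consists of $u$ and its descendants in $F$.

The labels define a map $e_F:F\to T((Y+\partial F)+F)$. The *value* of $F$ is
$$[\![F]\!]=e_F^\dagger(r)\in T(Y+\partial F).$$

Pieces may be infinite. We suppress maps induced by inclusions of sets of ports. By uniformity and naturality, $e_F^\dagger(u)=[\![F_u]\!]$ for all $u\in F$.

A tree over $A$ is a system whose variables are its nodes. Conversely, a system $e$ *unfolds* at a variable $x$ into a tree. Its nodes are the finite sequences of variables starting with $x$, and the label of a sequence is the equation of its last entry. Taking last entries is a morphism to $e$, so unfolding preserves canonical solutions.

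A subset $Z\subseteq F$ containing the root partitions $F$ into *$Z$-blocks*. The block $F^z$ consists of the nodes for which $z$ is the last element of $Z$ on the path from the root. Its ports lie in $Z\cup\partial F$.

**Lemma 4 (Gluing).** *Define $g:Z\to T((Y+\partial F)+Z)$ by $g(z)=[\![F^z]\!]$. Then $g^\dagger(z)=[\![F_z]\!]$ for all $z\in Z$.*

Now consider a tree over $A$ and a labelling $\sigma$ of its nodes by elements of $A$. We put $F[\sigma]=[\![F]\!][\sigma|_{\partial F}]$. For $C\subseteq\partial F$, the *type*
$$\tau(F,C)\in T(A+1)$$
is obtained from $[\![F]\!]$ by renaming all ports in $C$ to the single variable and every other port $p$ to the constant $\sigma(p)$.

**Lemma 5 (Evaluation).**

1. *Let $H\subseteq F$ be pieces with the same root. Then $F[\sigma]=H[\sigma']$, where $\sigma'(p)=F_p[\sigma]$ for ports $p$ of $H$ inside $F$, and $\sigma'(p)=\sigma(p)$ for the others.*
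2. *Let $Z\subseteq F$ contain the root, and let $m$ be a loop. Suppose that for each $z\in Z$ there is a set $C_z$ with*
$$\partial F^z\cap Z\subseteq C_z\subseteq\partial F^z,\qquad \tau(F^z,C_z)=m,\qquad \sigma(p)=m^\ddagger\ \text{ for all } p\in C_z\setminus Z .$$
*Then $F[\sigma]=m^\ddagger$.*

The second clause is where uniformity does its work. It allows some of the ports renamed to the variable to lie on the boundary of $F$.

## 4 An Induction Principle for Finite Monads

Fix a tree over $A$ and a solution $\sigma$ of it.

**Definition 6 (Sound and homogeneous pieces).** A piece $F$ is *sound* if $F_u[\sigma]=\sigma(u)$ for all $u\in F$. It is *homogeneous* if there is a set $Z\subseteq F$ containing the root such that

* $\sigma$ has a constant value $a$ on $Z$,
* all $Z$-blocks are sound, and
* all types $\tau(F^z,\partial F^z\cap Z)$ are equal to one loop $m$.

For a homogeneous piece, soundness of the blocks gives $m[a]=a$, and Lemma 5(2) gives $F[\sigma]=m^\ddagger$. Thus $a$ and $m^\ddagger$ are two solutions of the same loop. Comparing such pairs turns out to be enough.

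**Theorem 7 (Induction principle).** *Let $T$ be a complete Elgot monad, and let $A$ be a finite $T$-algebra such that $T(A+1)$ is finite. Let $\sigma$ be a solution of a tree over $A$. If $a=m^\ddagger$ for every homogeneous piece, then $\sigma$ is the canonical solution.*

*Proof (Sketch).* An unsound piece cut into sound blocks can always be refined, either by merging blocks or by passing to a smaller unsound piece. We first minimize the set of types that occur. An ordinal argument shows that every surviving type can be repeated indefinitely inside the tree, so its loop has the right value. A second minimization, in which new boundary ports count as variables, produces an unsound piece tiled by one surviving type. This contradicts Lemma 5(2). ∎

Colcombet's Ramseyan splits [6] homogenize products along the paths of a tree. Theorem 7 concerns whole pieces, which may have infinitely many ports and uncountably many branches.

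Our first application is a converse, for finite algebras, to the fact that least fixed points satisfy the Elgot axioms.

**Corollary 8.** *Let $T$ be a locally finite complete Elgot monad. Let $A$ be a finite $T$-algebra, partially ordered with a least element, such that all maps $p[-]$ are monotone. If $m^\ddagger$ is the least solution of $m$ for every loop $m$, then $e^\ddagger$ is the least solution of $e$ for every system $e$.*

**Example 9.** Finiteness, the codiagonal axiom and uniformity are all needed. In each case below, $A=\{0<1\}$ and every loop receives its least solution. In each case some system $x_n=b_n\cdot x_{n+1}$, with $b_n$ acting as the identity on $A$, receives the value $1$.

1. *Without finiteness.* Let $TX=B^*\times X+B^*+B^\omega$ for a two-letter alphabet $B$, with iteration recording the trace of a computation. Letters act trivially on $A$. A complete trace has value $1$ iff it is infinite and not ultimately periodic.
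2. *Without the codiagonal axiom.* Let $TX=M\times X+\{0,1\}$, where $M$ is a two-element monoid acting trivially on $\{0,1\}$. An infinite computation yields $1$ iff its sequence of labels is not ultimately periodic. This is a *weak* complete Elgot monad in the sense of [10].
3. *Without uniformity.* Let $TX=X+\{0,1\}$. A computation yields $0$ if it enters a cycle, and $1$ if it visits infinitely many variables. The other three axioms hold.

## 5 Parity Games

Fix a finite set $Q$ of *states* and a set $D=\{0,\dots,d\}$ of priorities. Put $L=\mathcal P(Q)$ and $A=L^D$. The intended meaning of $q\in a_i$ is that Eve wins from $q$ if the largest priority seen so far is $i$. The *shift* by $i\in D$ is
$$(a{\uparrow}i)_k=a_{\max(i,k)},$$
and it acts pointwise on $A^X$. We identify $U\in A^X$ with the set of triples $(x,q,k)$ such that $q\in U(x)_k$.

**Definition 10 (The parity monad).** Let $GX$ be the set of monotone maps $A^X\to A$ that commute with all shifts. This is a submonad of the continuation monad with answers in $A$.

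For $e:X\to G(Y+X)$ and $v\in A^Y$, consider the following game on positions $(x,q,i)\in X\times Q\times D$. Eve chooses $U\in A^X$ with
$$q\in e(x)(v{\uparrow}i,\,U)_0 .$$
Adam answers with some $(x',q',k)\in U$. His answer has priority $k$ and leads to $(x',q',\max(i,k))$. We define
$$e^\dagger(x)(v)_i=\{q\mid\text{Eve wins from }(x,q,i)\}.$$

This is the familiar algebra of automaton profiles (cf. [3]), presented as a monad.

**Proposition 11.** *$G$ is a locally finite complete Elgot monad.*

A monad morphism $\varphi:T\to G$ amounts to a $T$-algebra structure on $A$ whose operations are monotone and for which the shifts are endomorphisms. We say that $\varphi$ *preserves the iteration* of $e:X\to T(Y+X)$ if $\varphi\, e^\dagger=(\varphi\, e)^\dagger$. It *preserves loops* if this holds for all $m\in T(A+1)$. For locally finite $T$ these are finitely many equations.

**Theorem 12.** *Let $T$ be a locally finite complete Elgot monad. Every monad morphism $\varphi:T\to G$ that preserves loops preserves the iteration of all maps $e:X\to T(Y+X)$, for arbitrary sets $X$ and $Y$.*

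*Proof (Sketch).* As in the usual analysis of parity games [9, 15], we use induction on a priority $j$. We show that the $j$-th component of the canonical solution is Eve's winning region in the game that stops after any larger priority and then consults the canonical solution. By induction that component is a fixed point of the operator in (G2). Theorem 7 reduces its extremality to the case of a single loop. ∎

**Remark 13.** The monad $T$ need not contain the lattice operations of $G$, and $\varphi$ need not be injective. So $T$ may be a small submonad of $G$, or may carry any amount of unrelated finite structure. Its iteration operator is not assumed to be monotone, continuous or definable.

**Corollary 14.** *A submonad of $G$ carries at most one complete Elgot structure that agrees with $G$ on loops. It carries one iff it is closed under the iteration of $G$. In particular, the iteration of $G$ is the only one with its loops.*

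This is Theorem 12 applied to the inclusion.

We turn to languages. Let $\Sigma$ be a finite ranked alphabet. An *interpretation* of $\Sigma$ in $T$ assigns an element of $Tn$ to each $n$-ary letter. It turns each finite or infinite $\Sigma$-tree $t$ into a tree over $\emptyset$, with a value $[\![t]\!]\in T\emptyset$.

**Corollary 15.** *A language $K$ of $\Sigma$-trees is regular iff there are*

* *a locally finite complete Elgot monad $T$ with an interpretation of $\Sigma$, and*
* *a loop-preserving monad morphism $\varphi$ from $T$ to some parity monad,*

*such that membership of $t$ in $K$ depends only on $\varphi[\![t]\!]$.*

## 6 Conclusions and Further Work

We have shown that the axioms of complete Elgot monads, together with finiteness, supply a Ramsey argument for arbitrary infinite trees. Consequently least fixed points, and more generally parity conditions, propagate from one-variable loops to all systems. Example 9 shows that this fails for weak complete Elgot monads and in the absence of uniformity.

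The main question left open is whether the morphism $\varphi$ can be dropped from Corollary 15. Is every language recognised by a locally finite complete Elgot monad regular? Theorem 7 holds in that generality. However, soundness of a block constrains its type $m$ at the single point $a$, whereas $m^\ddagger$ may depend on the behaviour of $m$ elsewhere. In Theorem 12 the priorities control this dependence. The extremal elements of [7] may provide a substitute for them in general.

## A Appendix: Omitted Proofs

### Proof of Lemma 4

Define $k:F\to T(((Y+\partial F)+F)+F)$ from the labels, sending children in $Z$ to the first copy of $F$ and children in $F\setminus Z$ to the second. Then $T[\mathrm{id},\mathsf{inr}]\,k=e_F$, so $e_F^\dagger=(k^\dagger)^\dagger$ by the codiagonal axiom.

For $z\in Z$, the inclusion $F^z\to F$ is a morphism from $e_{F^z}$, with its ports renamed, to $k$. By uniformity and naturality, $k^\dagger(z)=[\![F^z]\!]$. Hence the inclusion $Z\to F$ is a morphism from $g$ to $k^\dagger$. Uniformity gives $g^\dagger(z)=e_F^\dagger(z)=[\![F_z]\!]$. ∎

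### Proof of Lemma 5

(1) Let $r$ be the root and put $Z=\{r\}\cup(\partial H\cap F)$. The $Z$-blocks are $H$ and the pieces $F_p$ for $p\in\partial H\cap F$. By Lemma 4 and the fixpoint axiom, $[\![F]\!]$ is obtained from $[\![H]\!]$ by substituting $[\![F_p]\!]$ for each such $p$. Now evaluate at $\sigma$.

(2) Take $g$ from Lemma 4. Rename the ports of $F$ that lie in some $C_z$ to a new parameter $*$, and each other port $p$ of $F$ to $\sigma(p)$. This gives
$$g_0:Z\to T((A+1)+Z).$$
By Lemma 4, naturality and the assumption on $\sigma$, we have $F[\sigma]=g_0^\dagger(r)[m^\ddagger]$.

Let $k$ be the system on $1+Z$ consisting of $g_0$ and the loop $m$ at $*$. All blocks have type $m$, so the map $1+Z\to1$ is a morphism from $k$ to $m$. Hence $k^\dagger(r)=m^\dagger$. Equation (1) now gives
$$[\eta,m^\dagger]^\star\, g_0^\dagger(r)=m^\dagger,$$
and applying $\alpha$ yields $F[\sigma]=m^\ddagger$. ∎

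### Proof of Theorem 7

It suffices to show that every piece is sound. Indeed, the full subtree at $u$ has no ports, and its value in $A$ is the canonical solution at $u$.

Single nodes are sound, because $\sigma$ is a solution. If $F$ is sound, so is every $F_u$. Applying Lemma 5(1) at each node gives two further facts.

* **(a)** Let $H\subseteq F$ have the same root. If $H$ is sound and $F_p$ is sound for all $p\in\partial H\cap F$, then $F$ is sound.
* **(b)** If all $Z$-blocks of $F$ are sound and $F_z[\sigma]=\sigma(z)$ for all $z\in Z$, then $F$ is sound.

A *configuration* is a pair $(R,Z)$, where $R$ is an unsound piece, $Z\subseteq R$ contains its root, and all $Z$-blocks are sound. Suppose that an unsound piece $R$ exists. Then $(R,R)$ is a configuration. We derive a contradiction.

A configuration $(R',Z')$ *refines* $(R,Z)$ if
$$R'\subseteq R,\qquad Z'\subseteq Z,\qquad \partial R'\subseteq Z\cup\partial R .$$
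Refinement is transitive.

**Step 1: a dichotomy.** *For every configuration $(R,Z)$ and every $S\subseteq Z$, there is a refinement $(R',Z')$ such that*

* *(I) $Z'\subseteq S$, or*
* *(II) $Z'=Z\cap R'$ and $R'\cap S=\emptyset$.*

First note that the root of a configuration $(R,Z)$ can be discarded. By (a), some port $p\in R$ of the root block has $R_p$ unsound, and $(R_p,Z\cap R_p)$ is a refinement.

Let $r$ be the root of $R$, and cut $R$ into $(S\cup\{r\})$-blocks. If all are sound, then $(R,S\cup\{r\})$ is a refinement, and discarding its root gives (I). Otherwise let $R''$ be an unsound block. It is a union of $Z$-blocks, so $(R'',Z\cap R'')$ is a refinement. Only its root can lie in $S$, and discarding the root gives (II).

Apply the dichotomy successively to the finitely many fibres of $\sigma$. This yields a configuration in which $\sigma$ is constant on $Z$.

**Step 2: the loops of a minimal configuration.** An *inner piece* of a configuration $c=(R,Z)$ is a sound piece $H\subseteq R$ with root in $Z$ and $\partial H\subseteq Z\cup\partial R$. The $Z$-blocks are inner pieces. An inner piece of a refinement of $c$ is an inner piece of $c$. Put
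$$\mathrm{Gen}(c)=\{\tau(H,C)\mid H\text{ an inner piece of }c,\ C\subseteq\partial H\cap Z\}.$$
This is a subset of the finite set $T(A+1)$, and it can only shrink under refinement.

Among the configurations with $\sigma$ constant on $Z$, choose $c_0=(R_0,Z_0)$ with $\mathrm{Gen}(c_0)$ minimal. Let $a$ be the value of $\sigma$ on $Z_0$. Every refinement of $c_0$ has the same set $\mathrm{Gen}$. We claim:
$$m^\ddagger=a\quad\text{for all } m\in\mathrm{Gen}(c_0). \tag{2}$$

Fix such an $m$. For $S\subseteq Z_0$, let $\Theta(S)$ be the set of roots of those inner pieces $H$ of $c_0$ that have $\tau(H,C)=m$ for some $C\subseteq\partial H\cap S$. The operator $\Theta$ is monotone. Let $S_\infty$ be its greatest fixed point.

Suppose that $S_\infty\ne\emptyset$. For each $z\in S_\infty$ choose a witness $(H_z,C_z)$ with root $z$ and $C_z\subseteq S_\infty$. Start at any element of $S_\infty$, and repeatedly attach $H_p$ at each port $p\in C_z$. The union is a homogeneous piece with loop $m$. The hypothesis of the theorem gives $m^\ddagger=a$.

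It remains to exclude $S_\infty=\emptyset$. In that case, iterate $\Theta$ transfinitely from $Z_0$, and let $\rho(z)$ be the last stage containing $z$. Then:

$(*)$ If an inner piece $H$ of $c_0$ has root $z$, and $\tau(H,C)=m$ with $C\subseteq\partial H\cap Z_0$, then $\rho(p)<\rho(z)$ for some $p\in C$.

Let $\beta$ be the least ordinal such that some refinement $(R,Z)$ of $c_0$ has $\rho<\beta$ on $Z$, and fix such a refinement. Let $S$ be the set of those $z\in Z$ with $\rho(z)\ge\rho(z')$ for all ancestors $z'\in Z$ of $z$. Apply Step 1 to $S$.

In case (I), $\rho$ is non-decreasing along the tree order on $Z'$. By $(*)$, $m\notin\mathrm{Gen}(R',Z')$. This contradicts the choice of $c_0$.

In case (II), the root of $R'$ is not in $S$, so it has proper ancestors in $Z$. Let $\gamma<\beta$ be their largest rank. Every $z\in Z'$ lies outside $S$ and therefore has an ancestor in $Z$ of larger rank. By induction on the depth of $z$, we get $\rho(z)<\gamma$. This contradicts the choice of $\beta$, and (2) is proved.

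**Step 3: tiling an unsound piece.** For a refinement $c$ of $c_0$, put
$$V(c)=\{\tau(H,\partial H\cap Z_0)\mid H\text{ an inner piece of }c\}.$$
Here *all* ports in $Z_0$ are renamed to the variable, including those on the boundary of $c$. The set $V(c)$ is nonempty, is contained in $\mathrm{Gen}(c_0)$, and can only shrink under refinement.

Choose $c=(R,Z)$ with $V(c)$ minimal, and fix $m\in V(c)$. By (2), $m^\ddagger=a$. Let $S$ be the set of those $z\in Z$ that are not the root of any inner piece $H$ of $c$ with $\tau(H,\partial H\cap Z_0)=m$. Apply Step 1 to $S$.

Case (I) would give a refinement whose set $V$ omits $m$, so case (II) holds. We thus have a refinement $(R',Z\cap R')$ in which each $z\in Z\cap R'$ is the root of an inner piece $H_z$ of $c$ with
$$\tau(H_z,\partial H_z\cap Z_0)=m .$$
The piece $H_z$ may extend beyond $R'$. By (b), some $z_0\in Z\cap R'$ satisfies $P[\sigma]\ne a$, where $P=R'_{z_0}$.

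Start with $H_{z_0}$, and repeatedly attach $H_p$ at every port $p$ that lies in $P$. This is possible, since such a port lies in $Z\cup\partial R$ and in $R$, hence in $Z\cap R'$. Let $F$ be the union. We compute $F[\sigma]$ in two ways.

By induction on depth, $P\subseteq F$. Nothing is attached outside $P$. So for $p\in\partial P\cap F$, the piece $F_p$ equals $(H_z)_p$ for some $z$ and is sound. Lemma 5(1) gives
$$F[\sigma]=P[\sigma]\ne a .$$

On the other hand, the attached pieces $H_z$ are the blocks of $F$. Put $C_z=\partial H_z\cap Z_0$. This set contains every port of $H_z$ inside $F$, the type $\tau(H_z,C_z)$ is $m$, and $\sigma=a=m^\ddagger$ on $C_z$. Lemma 5(2) gives $F[\sigma]=a$, a contradiction. ∎

### Proof of Corollary 8

Chains in $A^X$ have pointwise joins. So every system has a least solution, obtained by transfinite iteration from the least element, and this solution lies below every prefixed point. The iteration commutes with unfolding, so we may assume that $e$ is a tree. Let $\sigma$ be its least solution.

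Let $F$ be a homogeneous piece with root $r$, value $a=\sigma(r)$ and loop $m$. Since $m[a]=a$, the hypothesis gives $m^\ddagger\le a$.

For the converse, let $s$ be the least solution of the system on $F$ obtained by replacing each port $p$ with $\sigma(p)$. Then $s\le\sigma|_F$. Extending $s$ by $\sigma$ outside $F$ gives a prefixed point of $e$, so $s=\sigma|_F$. The map $u\mapsto F_u[\sigma]$ is another solution of the system on $F$. Hence $a\le F[\sigma]=m^\ddagger$.

By Theorem 7, $\sigma=e^\ddagger$. ∎

### Proof of Proposition 11

Local finiteness is clear. Enlarging $v$ gives Eve more moves. The game for $v{\uparrow}j$ from $(x,q,i)$ is the game for $v$ from $(x,q,\max(i,j))$. Hence $e^\dagger(x)\in GY$.

*Fixpoint.* Let $w(x)=e^\dagger(x)(v)$. At $(x,q,i)$, the answers leading to winning positions form the set $w{\uparrow}i$. By (G1) and monotonicity,
$$w(x)_i=e(x)(v{\uparrow}i,\,w{\uparrow}i)_0=e(x)(v,w)_i .$$

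*Naturality.* Let $g:Y\to GZ$ and $v\in A^Z$. Each $g(y)$ commutes with shifts, so both sides are defined by the game for $e$ with parameters $y\mapsto g(y)(v)$.

*Uniformity.* Let $h$ be a morphism from $g$ to $e$. A move $U$ at $h(z)$ gives the move $h^{-1}[U]$ at $z$, and Adam's answers project along $h$. By monotonicity, a move $U$ at $z$ gives the move $h[U]$ at $h(z)$, and Adam's answers lift along $h$. Priorities are unchanged, so winning strategies transfer in both directions.

*Codiagonal.* Call the game for $T[\mathrm{id},\mathsf{inr}]\,g$ the *merged* game and the game for $g^\dagger$ the *outer* game. An outer move at $(x,q,i)$ is a set $U$ such that Eve wins the *inner* game, namely the game for $g$ with parameters $(v{\uparrow}i,U)$, from $(x,q,0)$.

Suppose Eve wins the outer game. In the merged game she keeps a current outer move $U$ and follows a winning inner strategy for it. If that strategy prescribes $U'$ at an inner position $(x',q',k)$, she plays $U'\cup(U{\uparrow}k)$. An answer in $U'$ continues the inner game. Any other answer $(x'',q'',k')$ gives the outer answer $(x'',q'',\max(k,k'))\in U$, and a new inner game starts. An infinite play either ends in a single inner play, or splits into finite segments whose maximal priorities are those of an outer play. In both cases Eve wins.

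Conversely, fix a winning strategy in the merged game. In the outer game Eve maintains a merged history consistent with it. She plays the set $U$ of all $(x'',q'',k)$ such that some nonempty finite consistent continuation of that history reaches $(x'',q'')$ with maximal priority $k$.

This move is legal. At an inner position with third coordinate $k$, the move prescribed by her merged strategy is contained in $U{\uparrow}k$. So by monotonicity that strategy also wins the inner game.

After Adam's answer she appends a corresponding continuation to the history. The outer priorities are then the maxima of consecutive segments of a winning play, so she wins the outer game. ∎

### Proof of Theorem 12

Regard $A$ as a $T$-algebra through $\varphi$. For a system $e:X\to T(A+X)$, put $e^\sharp(x)=(\varphi\, e)^\dagger(x)(\mathrm{id}_A)$. By naturality in $T$ and in $G$, it suffices to prove $e^\ddagger=e^\sharp$ for all systems. This holds for loops by assumption.

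**Shifts.** For $p\in T(A+X)$, let $p{\uparrow}i$ be the result of shifting its constants. Since shifts are endomorphisms of $A$,
$$p[v]{\uparrow}i=(p{\uparrow}i)[v{\uparrow}i],\qquad (e{\uparrow}i)^\ddagger=e^\ddagger{\uparrow}i. \tag{3}$$
The second equation also uses naturality. In particular, the components $k\ge i$ of $p[v]$ depend only on the components $k\ge i$ of $v$. An element, term or system is *$j$-flat* if it is fixed by ${\uparrow}j$.

**Truncated games.** Let $w\in A^X$ and $-1\le i\le d$. By convention, the shift by $-1$ is the identity and $w_{-1}=w_0$. Consider the following game on $X\times Q$. At $(x,q)$ Eve chooses $U$ with
$$q\in(e(x){\uparrow}i)[U]_0,$$
and Adam answers with $(x',q',k)\in U$. If $k\le i$, play continues from $(x',q')$ with priority $k$. Otherwise it stops, and Eve wins iff $q'\in w(x')_k$. Let $\mathrm{win}_i(e,w)\in L^X$ be her winning region.

By (G1), $w=e^\sharp$ satisfies
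$$w_i=\mathrm{win}_i(e,w) \tag{$E_i$}$$
for all $i\in D$. The right-hand side depends only on the components of $w$ above $i$, so these equations determine $w$. We prove by induction on $j$ that $e^\ddagger$ satisfies $(E_j)$ *for every system $e$*. For $j=-1$ this follows because $e^\ddagger$ is a solution.

Let $j\ge0$, and assume the claim for all smaller indices. For $z\in L^X$ write
$$z\triangleright w=(z,\dots,z,w_{j+1},\dots,w_d).$$
For $j$-flat $e$, fact (G2) says:
$$\mathrm{win}_j(e,w)\text{ is the $j$-extremal fixed point of }\ z\mapsto\mathrm{win}_{j-1}(e,z\triangleright w). \tag{4}$$

By (3), we may replace $e$ with $e{\uparrow}j$. The truncated games are invariant under morphisms of systems, by the argument for uniformity in Proposition 11. So we may assume that $e$ is a $j$-flat tree.

**Step 1: the candidate solution.** Put
$$W=e^\ddagger,\qquad c=\mathrm{win}_j(e,W),\qquad \sigma=c\triangleright W .$$
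Then $\sigma$ is a solution of $e$. For components above $j$ this follows from (3), since $W$ is a solution. For component $j$ it is (G1). The lower components agree with component $j$ by flatness.

We show $\sigma=W$ using Theorem 7; this gives $(E_j)$. So let $F$ be a homogeneous piece, with $Z$, $a$ and $m$ as in Definition 6. Put $b=m^\ddagger$. We must prove $a=b$.

Let $f$ be the tree with node set $F$ obtained by replacing each port $p$ of $F$ with the constant $\sigma(p)$. Both $f$ and $m$ are $j$-flat. By naturality, $f^\ddagger(u)=F_u[\sigma]$, and the $Z$-blocks of $f$ are sound and have type $m$. By Lemma 5(2), $f^\ddagger=b$ on $Z$.

Lemma 5(1) gives $F_u[W]=W(u)$. So by (3), $f^\ddagger$ agrees with $W$, and hence with $\sigma$, in all components above $j$. In particular $a$ and $b$ agree above $j$. Both are $j$-flat, so it remains to prove $a_j=b_j$.

**Step 2: comparison on $F$.** Stop the game defining $c$ at the ports of $F$. By (G1), $c|_F=\mathrm{win}_j(f,\sigma)$. By (4), $c|_F$ is the $j$-extremal fixed point of
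$$z\mapsto\mathrm{win}_{j-1}(f,z\triangleright\sigma).$$
By $(E_{j-1})$ for $f$, the component $(f^\ddagger)_j$ is another fixed point of this map. Evaluating at the root of $F$, we obtain
$$b_j\subseteq a_j\ \text{ if $j$ is even},\qquad b_j\supseteq a_j\ \text{ if $j$ is odd}. \tag{5}$$
We also record the fixed point equation for $c|_F$:
$$\mathrm{win}_{j-1}(f,\sigma)=c|_F. \tag{6}$$

**Step 3: comparison on the loop.** We claim that
$$\mathrm{win}_{j-1}(m,a)=a_j. \tag{7}$$
This finishes the proof. Indeed, $b=m^\sharp$ by hypothesis, and $a$ and $b$ agree above $j$. So by (4), $b_j$ is the $j$-extremal fixed point of $z\mapsto\mathrm{win}_{j-1}(m,z\triangleright a)$. By (7), $a_j$ is a fixed point of that map. This gives the inclusions opposite to (5), and hence $a_j=b_j$.

For $j=0$, equation (7) follows from $m[a]=a$. Let $j\ge1$, and let $G'$ be the parity monad with states $Q$ and priorities $0,\dots,j-1$. For a set $X$ of nodes and $v\in(L^j)^X$, write
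$$\langle v,\sigma\rangle=(v_0,\dots,v_{j-1},\sigma_j,\dots,\sigma_d).$$
For $j$-flat $p\in T(A+X)$, define
$$p^\sigma(v)=\bigl(p[\langle v,\sigma\rangle]_i\bigr)_{i<j}.$$
By (3), $p^\sigma\in G'X$. Define $m^a\in G'1$ in the same way, with $a$ in place of $\sigma$.

Replacing each label $\ell$ of $f$ by $\ell^\sigma$ gives a tree $f^\sigma$ over $\emptyset$ for the monad $G'$. Write $[\![-]\!]'$ for the values of its pieces. Its games are the truncated games in which Eve always includes in her move exactly those triples of priority at least $j$ that lie in $\sigma$. This restriction is harmless: any other triple of such a priority loses at once, and including these triples is allowed by monotonicity.

We show that every $Z$-block $H$ of $f$ satisfies
$$[\![H]\!]'=[\![H]\!]^\sigma. \tag{8}$$
Fix $v\in(L^j)^{\partial H}$. Let $h$ be the system on $H$ whose ports are replaced with the constants $\langle v,\sigma\rangle$, and put $s=h^\ddagger$. Then $s(u)=H_u[\langle v,\sigma\rangle]$. By (3) and the soundness of $H$, we have $s_k=\sigma_k$ on $H$ for all $k\ge j$.

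Put $s'(u)=[\![H_u]\!]'(v)$. By (G1),
$$s'_i=\mathrm{win}_i(h,\langle s',\sigma\rangle)\qquad(i<j).$$
By the induction hypothesis for $h$, we have $s_i=\mathrm{win}_i(h,s)$ for $i<j$. Descending induction on $i$ now gives $s_i=s'_i$ for all $i<j$. At the root of $H$ this is (8).

Every block of $f$ has type $m$, and $\sigma=a$ on $Z$. So by (8), the map $Z\to1$ is a morphism from the $G'$-system $z\mapsto[\![F^z]\!]'$ to $m^a$. Since $G'$ is a complete Elgot monad, Lemma 4 and uniformity give
$$(f^\sigma)^\dagger(z)=(m^a)^\dagger\qquad(z\in Z).$$
Component $0$ of the left-hand side is $\mathrm{win}_{j-1}(f,\sigma)(z)$, which is $a_j$ by (6). Component $0$ of the right-hand side is $\mathrm{win}_{j-1}(m,a)$. This proves (7). ∎

### Proof of Corollary 15

Suppose $T$ and $\varphi$ are given. By Theorem 12, $\varphi[\![t]\!]$ is the value of $t$ in $G$, where each letter is interpreted by the $\varphi$-image of its interpretation in $T$. There are no parameters, so this value is determined by the set of states $q$ from which Eve wins at the root.

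For fixed $q$, her game is the acceptance game of a finite alternating parity tree automaton. Such automata accept only regular languages [12], and regular languages are closed under Boolean operations [13]. Hence $K$ is regular.

Conversely, let $K$ be accepted by a nondeterministic parity automaton with states $Q$, transitions $\Delta$ and priorities $\Omega:Q\to D$. Take $T=G$ and $\varphi=\mathrm{id}$. Interpret an $n$-ary letter $\lambda$ by the element of $Gn$ that sends $v$ to the vector with components
$$\{\,q\mid\text{some }(q,\lambda,q_1,\dots,q_n)\in\Delta\text{ has } q_l\in v(l)_{\max(i,\Omega(q_l))}\text{ for all }l\,\}\qquad(i\in D).$$
The game of Definition 10 is then the acceptance game of the automaton. So $t\in K$ iff $[\![t]\!]_0$ contains the initial state. ∎
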